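\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cross}{cr}

\begin{document}
\title{Unsatisfied Edges in the Planar Spin Glass at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unsatisfied dual edges of the Edwards--Anderson spin glass on the square lattice, with independent symmetric couplings. These edges were known not to percolate in translation invariant states, at zero temperature and at low temperature. We prove that at every inverse temperature $0<\beta\le\infty$, for almost every realization of the couplings, their clusters are finite in every Gibbs measure and in every ground state. Moreover, the size of a cluster has an exponential tail, uniformly over all these states. No invariance is assumed. For $\beta<\infty$ we assume that the couplings are integrable.

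The main step at positive temperature concerns a box of side $n$. We show that a change of boundary condition, even one that depends on the couplings, changes the probability of any pattern of unsatisfied edges in the bulk by a factor of at most $e^{o(n)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We consider the Edwards--Anderson model \cite{EA} in two dimensions. It is convenient to put the spins $\sigma_a=\pm1$ on the \emph{faces} of $\Z^2$, so that the edges of $\Z^2$ are what \cite{T,BT} call dual edges. The edge $e$ between the faces $a$ and $b$ carries a coupling $J_e$ and contributes $-J_e\sigma_a\sigma_b$ to the energy. It is \emph{unsatisfied} if $J_e\sigma_a\sigma_b<0$. Throughout the paper:
\begin{quote}
The couplings are i.i.d., and their law is symmetric and has no atom at $0$. When $\beta<\infty$ we also assume $\E|J_e|<\infty$.
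\end{quote}
This covers both the Gaussian and the $\pm1$ model.

Tessler's thesis \cite{T} shows, in joint work with Berger, that the unsatisfied edges do not percolate under any translation invariant distribution of couplings and ground states. Berger and Tessler \cite{BT} extended this to translation invariant distributions at sufficiently low temperature, for Gaussian couplings. We remove the restriction on the temperature and the assumption of invariance, and we bound the size of the clusters. Let $C$ be the cluster of the origin. Our main result, Theorem \ref{thm:main}, says that for each $0<\beta\le\infty$ there are $c>0$ and an integrable random variable $M=M(J)$ such that almost surely
\[
\mu(|C|\ge k)\le Me^{-ck}\qquad\text{for all $k$ and all Gibbs measures $\mu$.}
\]
For $\beta=\infty$ this is a bound on $|C|$ in all ground states at once. The range of $\beta$ cannot be enlarged, and for $\beta<\infty$ the tail is not smaller than exponential.

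The paper has two main sections. Each opens with background, definitions and statements, and the proofs follow.

Section \ref{sec:states} deals with boundary conditions at positive temperature. We first show that in every translation invariant state, reversing the couplings along a path costs a free energy that is sublinear in the distance between its ends. We deduce the same for the worst boundary condition of a box. We then use this to compare any two boundary conditions.

Section \ref{sec:clusters} proves the main result. For a fixed boundary condition, the unsatisfied edges turn out to be dominated by subcritical Bernoulli percolation once the couplings are averaged out, and Section \ref{sec:states} transfers the resulting decay to all Gibbs measures. Ground states need a different and shorter argument, which does not use Section \ref{sec:states} beyond its notation.

\subsection{Ergodic Theory and Percolation Background}\label{sec:tools}
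We use the following standard facts. A sequence of finite sets $\Phi_n\subset\Z^2$ is \emph{F{\o}lner} if $|(\Phi_n+y)\setminus\Phi_n|=o(|\Phi_n|)$ for every $y\in\Z^2$. For a function $g$ of a configuration, $g_y$ denotes the same function computed with the origin moved to $y$.

\begin{enumerate}
\item[(F1)] \emph{Mean ergodic theorem.} If a measure is ergodic under the translations of $\Z^2$, $g$ is integrable and $\Phi_n$ is F{\o}lner, then $|\Phi_n|^{-1}\sum_{y\in\Phi_n}g_y\to\E g$ in $L^1$.
\item[(F2)] \emph{Kesten's theorem} \cite{K,Gr}. In Bernoulli bond percolation on $\Z^2$ with $p<1/2$, the origin is connected to distance $n$ with probability at most $e^{-c(p)n}$, where $c(p)>0$.
\item[(F3)] \emph{Burton--Keane theorem} \cite{BK,GKN}. Consider a translation invariant random two-colouring of the sites of the triangular lattice. Suppose that, given the colours of the other sites, each site takes each colour with positive probability. Then almost surely there is at most one infinite cluster of each colour.
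\item[(F4)] Suppose that each element of a finite set belongs to a random subset with conditional probability at most $p_e$, given the status of all other elements. Then the subset is stochastically dominated by the product measure with parameters $p_e$.
\item[(F5)] At most $16^j$ connected sets of $j$ vertices of $\Z^2$ contain a given vertex.
\end{enumerate}

\section{Translation Invariant States and Boundary Conditions}\label{sec:states}

\subsection{Background}
The unsatisfied edges form a subgraph whose vertices of odd degree are the frustrated plaquettes. This description goes back to Toulouse \cite{To} and to \cite{BMRU}. Reversing the couplings along a path changes the frustration only at its two ends, and the resulting ratio of partition functions is the disorder correlation of Kadanoff and Ceva \cite{KC}. For a boundary condition chosen independently of the couplings, it is well known that such free energy differences are centred and have variance at most linear in the length, for square integrable couplings; see the discussion in \cite{ANSW}.

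A general Gibbs measure, however, produces boundary conditions that depend on the couplings. A box of side $n$ has exponentially many of them, so concentration alone does not control them. The standard bound on their effect has the order of the perimeter (see for instance \cite{KLR}). We improve it to $o(n)$.

Several tools are borrowed. Exchanging two samples along the set where they disagree is due to van den Berg \cite{vdB}, and Sheffield \cite{S} combined such exchanges with the Burton--Keane theorem. Subsection \ref{sec:tension} follows the pattern of the shape theorem of first passage percolation \cite{CD}. The first step of Lemma \ref{lem:arcs} is a positive temperature counterpart of the theorem of Newman and Stein \cite{NS1} on single domain walls; see \cite{P} for another Burton--Keane argument for two replicas.

\subsection{Preliminaries}\label{sec:prelim}
In this section $0<\beta<\infty$. We identify a subset of the plane with the set of lattice edges that it contains. We put
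\[
B_n=[-n,n]^2,\qquad R_n=[0,n]\times[-2n,2n],
\]
and write $\per(B)$ for the boundary cycle of a rectangle $B$ and $\|\cdot\|$ for the maximum norm. The symmetric difference is denoted by $\oplus$. The \emph{boundary} $\partial A$ of an edge set $A$ is the set of vertices of odd degree in $A$. Every even set of vertices of a finite connected graph is the boundary of a set of its edges. Let
\[
w_e=2\beta|J_e|,\quad w(A)=\sum_{e\in A}w_e,\quad \kappa=\E w_e,\quad N=\{e:J_e<0\},\quad T=\partial N .
\]

The set $F$ of unsatisfied edges is the symmetric difference of $N$ and the contours of $\sigma$. Hence $\partial F=T$. Flipping finitely many spins replaces $F$ by $F\oplus A$, where $A$ is finite and $\partial A=\emptyset$, and every such $A$ arises in this way. Up to a constant factor, the Boltzmann weight is $\prod_{e\in F}e^{-w_e}$.

\begin{defn}
For a finite edge set $V$ and a vertex set $S$ let
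\[
Z_V(S)=\sum_{A\subseteq V,\ \partial A=S}e^{-w(A)} .
\]
If $Z_V(S)>0$, let $\mu_V^S$ be the corresponding probability measure on subsets of $V$. A vertex is \emph{interior} to $V$ if its four edges lie in $V$. A \emph{boundary condition} for $V$ is a set $\xi$ with $Z_V(\xi)>0$ that agrees with $T$ on the interior vertices. The \emph{plus} boundary condition is $\xi_V^+=\partial(N\cap V)$.
\end{defn}

Write $F_V=F\cap V$. The set $\partial F_V=T\oplus\partial(F\setminus V)$ is determined by $J$ and $F\setminus V$. By the description above, every Gibbs measure for $J$ has the following property:
\begin{equation}\label{eq:gibbs}
\text{for every finite $V$, given $F\setminus V$, the law of $F_V$ is $\mu_V^{\partial F_V}$.}
\end{equation}
The measures $\mu_V^S$ have the same property for subsets of $V$.

\begin{defn}
An \emph{invariant state} is a translation invariant law of a pair $(J,F)$ such that $J$ has the given i.i.d.\ law, $\partial F=T$, and \eqref{eq:gibbs} holds conditionally on $J$. An \emph{ergodic state} is an invariant state that is ergodic under translations.
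\end{defn}

Almost every ergodic component of an invariant state is an ergodic state. Indeed, the law of $J$ is ergodic, so the components inherit it. Up to null sets, invariant events are determined by $J$ and $F\setminus V$, so conditioning on them preserves \eqref{eq:gibbs}; compare \cite[Chapter 14]{Ge}.

\begin{defn}
If $U$ is the boundary of a subset of $V$, the \emph{cost} of $U$ in $V$ is
\[
c_V(U)=\log Z_V(\partial F_V)-\log Z_V(\partial F_V\oplus U).
\]
We write $c_V(u,v)$ when $U=\{u\}\oplus\{v\}$. Costs may be negative.
\end{defn}

\begin{lemma}\label{lem:basic}
Let $Z_V(S)>0$.
\begin{enumerate}
\item[(a)] If $\gamma\subseteq V$, then $|\log Z_V(S\oplus\partial\gamma)-\log Z_V(S)|\le w(\gamma)$.
\item[(b)] Let $V_1,\dots,V_k$ be disjoint subsets of $V$, let $U_i$ be the boundary of a subset of $V_i$, and let $U=U_1\oplus\dots\oplus U_k$. Then
\[
\frac{Z_V(S\oplus U)}{Z_V(S)}=\mu_V^S\Big[\exp\Big(-\sum_i c_{V_i}(U_i)\Big)\Big].
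\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) use the bijection $A\mapsto A\oplus\gamma$. For (b) write
\[
Z_V(S)=\sum e^{-w(A_0)}\prod_i Z_{V_i}(S_i),
\]
where $A_0\subseteq V\setminus\bigcup_iV_i$, each $S_i$ is the boundary of a subset of $V_i$, and $\partial A_0\oplus S_1\oplus\dots\oplus S_k=S$. Each term is proportional to the probability that $F\setminus\bigcup_iV_i=A_0$ and $\partial F_{V_i}=S_i$ for all $i$. Replacing every factor $Z_{V_i}(S_i)$ by $Z_{V_i}(S_i\oplus U_i)$ turns the sum into $Z_V(S\oplus U)$.
\end{proof}

By Jensen's inequality, (b) gives
\begin{equation}\label{eq:subadd}
c_V(U)\le\mu_V^{\partial F_V}\Big[\sum_i c_{V_i}(U_i)\Big].
\end{equation}
In an invariant state the right side is a conditional expectation given $J$ and $F\setminus V$. Thus expected costs are subadditive. Also, enlarging $V$ increases neither $\E c_V(U)$ nor $\E(c_V(U)-t)^+$, for any real $t$.

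We will apply \eqref{eq:subadd} to chains of rectangles. Let $R=[0,m]\times[-H,H]$, $|l|\le H$ and $z=(m+1,l)$. Let $e$ be the edge from $(m,l)$ to $z$, and put
\begin{equation}\label{eq:g}
g=c_R\big(0,(m,l)\big)+w_e .
\end{equation}
Suppose that $V$ contains the translates of $R\cup\{e\}$ by $y+kz$ for $0\le k<K$, a path $\gamma$ from $u$ to $y$, and a path $\gamma'$ from $y+Kz$ to $v$. The translates of $R$ are disjoint, so \eqref{eq:subadd} and Lemma \ref{lem:basic}(a) give
\begin{equation}\label{eq:chain}
c_V(u,v)\le w(\gamma)+w(\gamma')+\mu_V^{\partial F_V}\Big[\sum_{k<K}g_{y+kz}\Big].
\end{equation}

Finally we record how invariant states arise from boundary conditions.

\begin{lemma}\label{lem:limits}
Let $V_n$ be finite edge sets and $\Phi_n$ a F{\o}lner sequence. Suppose that for each $r$ the proportion of $y\in\Phi_n$ with $y+B_r\subseteq V_n$ tends to $1$. Given $J$, let $F$ have law $\mu_{V_n}^{\xi_n}$, where the boundary condition $\xi_n$ is any measurable function of $J$. Let $P_n$ be the law of $(J,F)$ seen from a uniform point of $\Phi_n$.

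Then every subsequence of $P_n$ has a further subsequence that converges weakly to an invariant state. Along it the expectations converge for every local function that is continuous in $J$ and bounded by a multiple of $1+w(B_r)$ for some $r$. The same holds for triples $(J,F,F')$ with $F,F'$ independent given $J$, and in the limit \eqref{eq:gibbs} holds for $F$ conditionally on $J$ and $F'$.
\end{lemma}
\begin{proof}
The law of $J$ is fixed and $F$ lies in a compact space. This gives tightness and uniform integrability. Limits are invariant by the F{\o}lner property. The relation $\partial F=T$ passes to the limit because $J_e\ne0$ almost surely. Property \eqref{eq:gibbs} says that resampling $F_V$ preserves the expectation of every bounded continuous local function. Resampling maps this class of functions to itself, and the identity holds for $P_n$ up to an error $o(1)$. Hence it holds in the limit. The proof for triples is the same.
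\end{proof}

\subsection{Main Results}
The first result bounds the cost of crossing a rectangle under the worst boundary condition. Let
\[
t_n=\max_\xi\big|\log Z_{R_n}\big(\xi\oplus\{0,(n,0)\}\big)-\log Z_{R_n}(\xi)\big| ,
\]
where $\xi$ runs over all boundary conditions for $R_n$.

\begin{theorem}\label{thm:tension}
For every $0<\beta<\infty$ we have $\E t_n=o(n)$.
\end{theorem}

The second result compares boundary conditions. Let $\Delta_n=\Delta_n(J)$ be the least number such that
\[
\mu_{B_{4n}}^{\xi}(F\cap B_n=A)\le e^{\Delta_n}\,\mu_{B_{4n}}^{\xi'}(F\cap B_n=A)
\]
for all boundary conditions $\xi,\xi'$ and all $A\subseteq B_n$.

\begin{theorem}\label{thm:comparison}
For every $0<\beta<\infty$ we have $\E\Delta_n=o(n)$.
\end{theorem}

By \eqref{eq:gibbs}, the same factor $e^{\Delta_n}$ compares the laws of $F\cap B_n$ under any two Gibbs measures.

\subsection{The Tension of an Ergodic State}\label{sec:tension}

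\begin{lemma}\label{lem:nonneg}
In an invariant state, $\E c_R(u,v)\ge0$ for every rectangle $R$ and all vertices $u,v$ of $R$.
\end{lemma}
\begin{proof}
Pack $k$ disjoint translates of $R$ into $B=B_n$, with $k$ of order $n^2$. Let $\Gamma$ be the union of the corresponding translates of a path from $u$ to $v$ in $R$. By \eqref{eq:subadd}, $\E c_B(\partial\Gamma)\le k\,\E c_R(u,v)$.

The set $\partial F_B\oplus\xi_B^+$ is the boundary of a subset of $\per(B)$. Lemma \ref{lem:basic}(a) therefore gives
\[
c_B(\partial\Gamma)\ge\big[\log Z_B(\xi_B^+)-\log Z_B(\xi_B^+\oplus\partial\Gamma)\big]-2w(\per(B)).
\]
Reversing the couplings on $\Gamma$ preserves the law of $J$ and changes the sign of the bracket, so the bracket has mean zero. Hence $k\,\E c_R(u,v)\ge-16\kappa n$. Let $n\to\infty$.
\end{proof}

\begin{defn}
The \emph{tension} of an ergodic state $P$ at slope $s\in\mathbb R$ is
\[
\tau_P(s)=\liminf\frac1m\,\E c_{[0,m]\times[-H,H]}\big(0,(m,l)\big),
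\]
where the lower limit is taken as $m\to\infty$ and $l/m\to s$, over all $H\ge|l|$.
\end{defn}

By Lemmas \ref{lem:nonneg} and \ref{lem:basic}(a), $0\le\tau_P(s)\le\kappa(1+|s|)$. Enlarging $H$ and moving the endpoint vertically shows that $|\tau_P(s)-\tau_P(s')|\le\kappa|s-s'|$.

\begin{lemma}\label{lem:upper}
Let $P$ be an ergodic state, $s\in\mathbb R$ and $\eta>0$. Let
\[
\Pi_n=\{x:\ 0\le x_1\le n,\ |x_2-sx_1|\le\eta n\}.
\]
As $n\to\infty$ and $l_n/n\to s$,
\[
\E\Big(\frac1n\,c_{\Pi_n}\big(0,(n,l_n)\big)-\tau_P(s)\Big)^+\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
Fix $0<\eps<\eta/4$. Choose $m,l,H$ such that $|l/(m+1)-s|\le\eps$ and the function $g$ of \eqref{eq:g} satisfies $\E g\le(\tau_P(s)+\eps)(m+1)$. Put
\[
K=\lfloor n/(m+1)\rfloor-1,\qquad Y=\{0,\dots,m\}\times\{0,\dots,\lfloor\eps n\rfloor\}.
\]
Let $n$ be large and $y\in Y$. The chain of $K$ rectangles starting at $y$ lies in $\Pi_n$. Its two ends can be joined to $0$ and to $(n,l_n)$ by deterministic paths in $\Pi_n$ of total length at most $4\eps n$.

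Average \eqref{eq:chain} over $y\in Y$. The points $y+kz$ with $y\in Y$ and $0\le k<K$ are distinct, and the sets $\Phi_n$ that they form are a F{\o}lner sequence. We obtain
\[
\E\Big(c_{\Pi_n}\big(0,(n,l_n)\big)-K\,\E g\Big)^+\le4\kappa\eps n+K\,\E\Big|\frac1{|\Phi_n|}\sum_{x\in\Phi_n}g_x-\E g\Big| .
\]
The last term is $o(n)$ by (F1), and $K\,\E g\le(\tau_P(s)+\eps)n$. Let $\eps\to0$.
\end{proof}

For integers $|a|,|b|\le n$ we abbreviate $c_n(a,b)=c_{R_n}((0,a),(n,b))$.

\begin{lemma}\label{lem:shape}
In an ergodic state $P$,
\[
\max_{|a|,|b|\le n}\Big|\frac{c_n(a,b)}n-\tau_P\Big(\frac{b-a}n\Big)\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}
\begin{proof}
First take deterministic $a=a_n$ and $b=b_n$ with $(b-a)/n\to s$. For large $n$ the rectangle $R_n$ contains $(0,a)+\Pi_n$, with $\eta=1/2$. Hence $\E(c_n(a,b)/n-\tau_P(s))^+\to0$ by Lemma \ref{lem:upper}. On the other hand, $R_n$ is contained in $(0,a)+[0,n]\times[-3n,3n]$, so $\liminf\E c_n(a,b)/n\ge\tau_P(s)$ by the definition of $\tau_P$. Together these give $c_n(a,b)/n\to\tau_P(s)$ in $L^1$.

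Now cut the vertical sides of $R_n$ into a bounded number of intervals of length about $\eps n$. With probability tending to $1$, each has weight at most $2\kappa\eps n$. On this event, by Lemma \ref{lem:basic}(a), moving $a$ and $b$ within their intervals changes $c_n(a,b)$ by at most $4\kappa\eps n$. Since $\tau_P$ is Lipschitz and $\eps$ is arbitrary, the convergence is uniform.
\end{proof}

\subsection{Free Lines and the Vanishing of the Tension}
We first find one direction in which the tension vanishes. An ergodic state need not be invariant under rotations, so a second direction requires a further argument. It comes from comparing the state with its own rotation.

\begin{defn}
For $y\in\Z^2$ let $V(y,\eta)$ be the $\eta|y|$-neighbourhood of the segment $[0,y]$. A line $\cL$ through the origin is \emph{free} for $P$ if for every $\eta>0$
\[
\limsup\frac1{|y|}\,\E c_{V(y,\eta)}(0,y)\le0\qquad\text{as $|y|\to\infty$ with $\operatorname{dist}(y,\cL)=o(|y|)$.}
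\]
\end{defn}

If $\tau_P(s)=0$, then the line of slope $s$ is free, by Lemma \ref{lem:upper} and translation invariance. Let $\rho$ be the rotation by $\pi/2$ about the origin. It maps ergodic states to ergodic states, and $\cL$ is free for $P$ if and only if $\rho\cL$ is free for $\rho P$.

The next lemma is our source of cheap paths. Costs computed from a second configuration $F'$ are denoted by $c'$.

\begin{lemma}\label{lem:swap}
Suppose that, given $J$, $F\setminus R_n$ and $F'\setminus R_n$, the sets $F_{R_n}$ and $F'_{R_n}$ are independent and have the laws prescribed by \eqref{eq:gibbs}. Then with probability $1-O(1/n)$, all vertices $u,v$ that are joined by a path in $(F\oplus F')\cap R_n$ satisfy
\[
c_{R_n}(u,v)+c'_{R_n}(u,v)\le5\log n .
\]
\end{lemma}
\begin{proof}
Write $R=R_n$ and fix $u\ne v$. For each $D\subseteq R$ that joins $u$ to $v$, fix a path $\pi(D)\subseteq D$ from $u$ to $v$. Consider the map
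\[
(A,A')\longmapsto(A\oplus\pi,A'\oplus\pi),\qquad\pi=\pi(A\oplus A').
\]
It preserves $A\oplus A'$, so it is injective. It preserves $w(A)+w(A')$, because each edge of $\pi$ lies in exactly one of the two sets. It adds $\{u,v\}$ to both boundaries. Hence the conditional probability that $u$ and $v$ are joined is at most $\exp(-c_R(u,v)-c'_R(u,v))$. Both costs are determined by the conditioning, and there are $O(n^4)$ pairs $u,v$.
\end{proof}

\begin{lemma}\label{lem:free}
Every ergodic state has a free line. Any two distinct ergodic states have a common free line.
\end{lemma}
\begin{proof}
Say that an edge set \emph{crosses} $R_n$ if it joins $(0,a)$ to $(n,b)$ inside $R_n$, for some $|a|,|b|\le n$. A path from the origin to $\per(B_n)$ crosses $R_n$ after one of the four rotations. To see this, stop it when it first meets $\per(B_n)$, rotate so that this happens on the right side, and keep the part after the last visit to the vertical axis.

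\emph{One state.} Let $(J,F)$ have an ergodic law $P$. Put $B=B_{2n}$, fix a vertex $x$ of $\per(B)$, and let $\xi'=\xi_B^+\oplus\{0,x\}$. Given $J$, sample $F'$ from $\mu_B^{\xi'}$, independently of $F$. The origin is the only interior vertex of $B$ with odd degree in $F\oplus F'$. So $F\oplus F'$ joins it to $\per(B)$. After rotating everything, we may assume that $F\oplus F'$ crosses $R_n$ with probability at least $1/4$ for infinitely many $n$.

We claim that for every $\eps>0$,
\begin{equation}\label{eq:aux}
\PP\Big(\min_{|a|,|b|\le n}c'_n(a,b)\ge-\eps n\Big)\longrightarrow1 .
\end{equation}
By the last paragraph of the proof of Lemma \ref{lem:shape}, it suffices to treat deterministic $a,b$. Let $\gamma\subseteq R_n$ be a path of length at most $3n$ from $(0,a)$ to $(n,b)$. Let $J^\gamma$ be $J$ with the couplings on $\gamma$ reversed, and let
\[
f(J)=\log Z_B\big(\partial(N\cap B)\oplus\{0,x\}\big).
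\]
By Lemma \ref{lem:basic}(b),
\[
\E\big[e^{-c'_n(a,b)}\,\big|\,J\big]=e^{f(J^\gamma)-f(J)} .
\]
Condition on all weights and on the signs off $\gamma$. Then $f(J)$ and $f(J^\gamma)$ have the same law. Reversing $J_e$ changes $f$ by at most $w_e$, so by the Efron--Stein inequality their variance is at most
\[
\sum_{e\in\gamma}w_e^2\le w(\gamma)\max_{e\in\gamma}w_e .
\]
As $\kappa<\infty$, this is $o(n^2)$ in probability. Hence $f(J^\gamma)-f(J)=o(n)$ in probability, and Markov's inequality gives \eqref{eq:aux}.

By Lemma \ref{lem:swap} and \eqref{eq:aux}, for infinitely many $n$ we have $\min_{a,b}c_n(a,b)\le2\eps n$ with probability at least $1/5$. Lemma \ref{lem:shape} gives $\min_{|s|\le2}\tau_P(s)\le2\eps$. As $\eps$ is arbitrary and $\tau_P$ is continuous and nonnegative, $\tau_P$ has a zero.

\emph{Two states.} Let $P\ne P'$ be ergodic. Couple them with the same $J$, so that $F$ and $F'$ are independent given $J$. The set $D=F\oplus F'$ has a translation invariant law, and $\partial D=\emptyset$.

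Suppose first that all components of $D$ are almost surely finite. Fix a finite edge set $V$, and let $W$ be the union of the components of $D$ that contain an edge of $V$. Then $\partial W=\emptyset$. On the event $W\subseteq B_{n-1}$, the map $(F,F')\mapsto(F\oplus W,F'\oplus W)$ is an involution. It preserves the total weight in $B_n$, the boundaries and the configurations outside $B_n$, and it exchanges $F_V$ and $F'_V$. By \eqref{eq:gibbs}, the conditional laws of $F_V$ and $F'_V$ given $J$ differ in total variation by at most $\PP(W\not\subseteq B_{n-1}\mid J)$. This tends to $0$, so $P=P'$, a contradiction.

Thus the origin lies in an infinite component of $D$ with some probability $p>0$. After a rotation, $D$ crosses $R_n$ with probability at least $p/4$ for infinitely many $n$. Apply Lemma \ref{lem:swap}, and apply Lemma \ref{lem:shape} to both states. We get $\min_{|s|\le2}(\tau_P(s)+\tau_{P'}(s))\le0$. Both tensions are nonnegative, so they have a common zero.
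\end{proof}

\begin{proposition}\label{prop:zero}
In every invariant state, $\E c_{R_m}(0,(m,0))=o(m)$.
\end{proposition}
\begin{proof}
The expectation lies between $0$ and $\kappa m$. By dominated convergence over the ergodic components, we may assume that the state $P$ is ergodic. By Lemma \ref{lem:free}, some line $\cL$ is free for both $P$ and $\rho P$, whether or not these states coincide. So the perpendicular lines $\cL$ and $\rho^{-1}\cL$ are free for $P$.

Join $(0,0)$ to $(1,0)$ by at most two segments, one parallel to each of these lines. They are chords of the disc with diameter $[0,1]\times\{0\}$. Remove a piece of length $\eps$ from both ends of each segment. What remains are disjoint compact segments in the interior of $[0,1]\times[-2,2]$. For small $\eta$, their $\eta$-neighbourhoods are disjoint and lie in this rectangle.

Scale by $m$ and round the endpoints to lattice points. Each remaining segment has expected cost at most $o(m)$ in its neighbourhood. The gaps can be filled by lattice paths in $R_m$ of total length at most $8\eps m+O(1)$. By \eqref{eq:subadd} and Lemma \ref{lem:basic}(a), the expectation is at most $8\kappa\eps m+o(m)$. Let $\eps\to0$.
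\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tension}]
The vertices $0$ and $(n,0)$ lie on $\per(R_n)$, so $\xi\mapsto\xi\oplus\{0,(n,0)\}$ permutes the boundary conditions. We can therefore choose $\xi_n=\xi_n(J)$ such that $t_n=c_{R_n}(0,(n,0))$ when $F$ is sampled from $\mu_{R_n}^{\xi_n}$.

Fix $0<\eps<1$ and a subsequence along which $\E t_n/n$ tends to its upper limit. Apply Lemma \ref{lem:limits} with $V_n=R_n$ and $\Phi_n=([0,n]\times[0,\eps n])\cap\Z^2$. Let $P$ be a limiting invariant state.

Fix $m$, and define $g$ by \eqref{eq:g} with $R=R_m$ and $l=0$. Take $K$ and $Y$ as in the proof of Lemma \ref{lem:upper}, average \eqref{eq:chain} over $y\in Y$, and take expectations. The points $y+kz$ fill $\Phi_n$ up to a proportion $O(m/n)$, so
\[
\E t_n\le4\kappa\eps n+K\big(\E_{P_n}g+o(1)\big).
\]
Hence
\[
\limsup_n\frac{\E t_n}n\le4\kappa\eps+\frac{\E_Pc_{R_m}(0,(m,0))+\kappa}{m+1}.
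\]
The state $P$ does not depend on $m$. Let $m\to\infty$, using Proposition \ref{prop:zero}, and then let $\eps\to0$.
\end{proof}

\subsection{Comparison of Boundary Conditions}
We now prove Theorem \ref{thm:comparison}. The plan is to exchange two samples inside $B_n$. This creates a few parity defects on $\per(B_{3n})$, and Theorem \ref{thm:tension} removes them at a small cost. Throughout, $V=B_{4n}\setminus B_n$.

\begin{defn}
Let $D$ be an edge set. At a vertex of degree two in $D$, we \emph{link} its two edges. At a vertex of degree four, we link the north edge to the east edge and the south edge to the west edge. An \emph{arc} is a sequence of distinct edges of $D$ in which consecutive edges are linked. A \emph{strand} is a maximal arc. A \emph{piece} in a square $Q$ is an arc that is maximal among those contained in $Q$.
\end{defn}

If $D$ has even degree at every vertex of $Q$, then a piece in $Q$ is either a closed strand or has both ends on $\per(Q)$. Let $\cross_n(D)$ be the largest number of edge-disjoint arcs that join $\per(B_{2n})$ to $\per(B_{3n})$ within the closed annulus between them. Put
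\[
k_n=\max_{\zeta,\zeta'}\ \mu_V^\zeta\otimes\mu_V^{\zeta'}\big[\cross_n(F\oplus F')\big],
\]
where $\zeta,\zeta'$ run over the boundary conditions for $V$.

\begin{lemma}\label{lem:arcs}
$\E k_n=o(n)$.
\end{lemma}
\begin{proof}
Sample $F,F'$ with maximizing boundary conditions. Apply Lemma \ref{lem:limits} with $\Phi_n=\{y\in\Z^2:2n\le\|y\|\le3n\}$, along a subsequence on which $\E k_n/n$ tends to its upper limit. Let $P$ be a limiting law of $(J,F,F')$, and let $D=F\oplus F'$.

\emph{Step 1: almost surely $D$ has at most one infinite strand.} Since $\partial D=\emptyset$, it is the set of contours of a two-colouring of the faces. The colouring is unique up to exchanging the colours, and we choose it by a fair coin. Call two faces adjacent if they share an edge, or if they lie north-west and south-east of a common vertex. This makes the faces into a triangular lattice, and the strands are the interfaces of the colouring.

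Recolouring one face amounts to adding its perimeter to $F$. So \eqref{eq:gibbs} shows that (F3) applies. Two infinite strands would cut the plane into three parts, each containing an infinite monochromatic cluster. This contradicts (F3).

\emph{Step 2: counting.} For $m<r$ let $\Psi^{m,r}$ be the number of pieces of $D$ in $B_r$ that contain an edge of $B_m$ and are not closed strands. It is a local function, bounded by the number of edges of $B_m$. By Step 1, almost surely $\Psi^{m,r}\le1$ for all large $r$. Hence $\limsup_r\E_P\Psi^{m,r}\le1$.

Return to finite $n$, large compared with $m$ and $r$. Let $\alpha$ be an arc that joins $\per(B_{2n})$ to $\per(B_{3n})$. It has a vertex of each norm between $2n$ and $3n$. Choose such vertices with norms spaced $2m$ apart and more than $r+m$ away from $2n$ and $3n$. Take all $y$ within distance $m-1$ of a chosen vertex. This gives at least $mn/3$ points $y\in\Phi_n$ such that $y+B_m$ contains an edge of $\alpha$, while $y+B_r$ contains neither end of $\alpha$. For each of them, $\alpha$ contains a piece counted by $\Psi^{m,r}_y$. Edge-disjoint arcs contain different pieces, so
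\[
\frac{mn}3\,\cross_n(F\oplus F')\le\sum_{y\in\Phi_n}\Psi_y^{m,r}.
\]
Since $|\Phi_n|\le49n^2$, we get $\limsup_n\E k_n/n\le147\,\E_P\Psi^{m,r}/m$. Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

Let $\mathcal U_n(\eps)$ be the family of even sets of at most $\eps n$ vertices of $\per(B_{3n})$. Let $\Theta_n(\eps)$ be the maximum of
\[
|\log Z_V(\zeta\oplus U)-\log Z_V(\zeta)|
\]
over all boundary conditions $\zeta$ for $V$ and all $U\in\mathcal U_n(\eps)$.

\begin{lemma}\label{lem:removal}
$\lim_{\eps\to0}\limsup_n\E\Theta_n(\eps)/n=0$.
\end{lemma}
\begin{proof}
Fix $m$. On each side of $\per(B_{3n})$ place as many segments $I_j$ of length $m$ as possible, separated by single edges and at distance more than $2m$ from the corners. There are at most $24n/m$ segments. The set $G$ of the remaining edges of the perimeter has at most $24n/m+O(m)$ elements. Let $R^j$ be the copy of $R_m$ in which $I_j$ takes the place of $[0,m]\times\{0\}$, and let $t^j$ be the corresponding copy of $t_m$. For large $n$ the rectangles $R^j$ are disjoint and lie in $V$.

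Write $U=\partial\gamma$ with $\gamma\subseteq\per(B_{3n})$. Call $I_j$ \emph{full} if $I_j\subseteq\gamma$, and \emph{partial} if it is not full but shares an edge with $\gamma$. A partial segment contains a point of $U$, so there are at most $\eps n$ of them.

Under $\mu_V^\zeta$, the set $\partial F_{R^j}$ is a boundary condition for $R^j$, so $|c_{R^j}(\partial I_j)|\le t^j$. Apply Lemma \ref{lem:basic}(b) to the full segments, and then Lemma \ref{lem:basic}(a) to the rest of $\gamma$. For every $L>0$ this gives
\[
\Theta_n(\eps)\le\sum_jt^j+w(G)+\eps nL+\sum_jw(I_j)\one_{\{w(I_j)>L\}} .
\]
Therefore
\[
\limsup_n\frac{\E\Theta_n(\eps)}n\le\frac{24}m\Big(\E t_m+\kappa+\E\big[w(I_1)\one_{\{w(I_1)>L\}}\big]\Big)+\eps L .
\]
Let $\eps\to0$, then $L\to\infty$, and then $m\to\infty$, using Theorem \ref{thm:tension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $\xi,\xi'$ be boundary conditions for $B_{4n}$. We need only consider sets $A\subseteq B_n$ for which $\partial A$ agrees with $T$ on the interior of $B_n$, since all others have probability zero. For such $A$, the set $\xi\oplus\partial A$ is a boundary condition for $V$. The total weight of the configurations with boundary $\xi$ and restriction $A$ to $B_n$ is
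\[
Z^\xi[A]=e^{-w(A)}Z_V(\xi\oplus\partial A).
\]

Fix two such sets $A,A'$, and suppose that $k_n\le\eps n/2$. Consider the pairs $(F,F')$ of subsets of $B_{4n}$ with boundaries $\xi,\xi'$ and restrictions $A,A'$. Their total weight is $Z^\xi[A]Z^{\xi'}[A']$. By Markov's inequality, at least half of this weight comes from pairs with $\cross_n(F\oplus F')\le\eps n$.

For such a pair, let $W$ be the union of the pieces of $F\oplus F'$ in $B_{3n}$ that contain an edge of $B_n$. Then $U=\partial W$ lies on $\per(B_{3n})$. Follow the pieces from their ends until they first meet $\per(B_{2n})$. The resulting arcs are edge-disjoint, so $U\in\mathcal U_n(\eps)$.

The map $(F,F')\mapsto(F\oplus W,F'\oplus W)$ preserves $F\oplus F'$, which determines $W$, so it is injective. It preserves the total weight, adds $U$ to both boundaries, and exchanges the restrictions to $B_n$. Hence
\begin{align*}
\tfrac12\,Z^\xi[A]\,Z^{\xi'}[A']&\le\sum_{U\in\mathcal U_n(\eps)}Z^{\xi\oplus U}[A']\,Z^{\xi'\oplus U}[A]\\
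&\le|\mathcal U_n(\eps)|\,e^{2\Theta_n(\eps)}\,Z^\xi[A']\,Z^{\xi'}[A].
\end{align*}
Sum over $A'$ and divide by $Z_{B_{4n}}(\xi)Z_{B_{4n}}(\xi')$. On the event $k_n\le\eps n/2$ we get
\[
\Delta_n\le\log\big(2|\mathcal U_n(\eps)|\big)+2\Theta_n(\eps).
\]
We have $\log|\mathcal U_n(\eps)|\le h(\eps)n$, where $h(\eps)\to0$ as $\eps\to0$. By Lemmas \ref{lem:arcs} and \ref{lem:removal}, $\Delta_n/n\to0$ in probability.

Finally, $\xi\oplus\xi'$ is the boundary of a subset of $\per(B_{4n})$, so Lemma \ref{lem:basic}(a) gives $0\le\Delta_n\le2w(\per(B_{4n}))$. Thus $\Delta_n/n$ is uniformly integrable, and it tends to $0$ in mean.
\end{proof}

\section{Clusters of Unsatisfied Edges}\label{sec:clusters}

\subsection{Background}
It is not known whether the planar model has a unique ground state pair (see \cite{NS1,NS2}), and to our knowledge uniqueness of the Gibbs measure at low temperature is open as well. So a theorem about translation invariant states says nothing, a priori, about other states. The proofs in \cite{T,BT} rely on invariance: an infinite cluster has positive density, and this forces too much unsatisfied weight into a large square. A single infinite path of density zero is not excluded in this way.

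An earlier related result is that of De Santis and Gandolfi \cite{DG}. They showed that the Fortuin--Kasteleyn bonds, which are satisfied, percolate at low temperature for all couplings bounded away from zero. This does not rule out an infinite unsatisfied dual path either.

Our Proposition \ref{prop:dom} starts from the conditional law of the sign of one coupling. Similar computations appear in \cite[Lemma 3.1]{DG} and, for the Sherrington--Kirkpatrick model, in \cite{MNS}. Lemma \ref{lem:block} uses the comparison between bulk and perimeter from \cite{T}, on a bounded scale. The passage from crossings to cluster sizes is the usual block argument of percolation theory.

\subsection{Preliminaries}
We now allow $\beta=\infty$, and in that case we put $w_e=|J_e|$. A \emph{ground state} is a spin configuration for which no finite set of flips lowers the energy. A \emph{Gibbs measure} at $\beta=\infty$ is any probability measure on ground states, for example a point mass.

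\begin{defn}
Let $\beta=\infty$. A \emph{minimizer} in a square $B$ is a set $A\subseteq B$ such that $\partial A$ agrees with $T$ on the interior of $B$, and $A$ has least weight among the subsets of $B$ with the same boundary.
\end{defn}

In a ground state, $F_B$ is a minimizer in $B$ for every $B$. A minimizer has no cycles, since all weights are positive.

\begin{defn}
Let $C_v$ be the set of vertices joined to $v$ by unsatisfied edges, and let $C=C_0$. Let $\cX_n$ be the event that $F\cap B_{2n}$ joins $\per(B_n)$ to $\per(B_{2n})$. For $\beta<\infty$ put
\[
Y_n=\max_\xi\mu_{B_{8n}}^\xi(\cX_n),
\]
where $\xi$ runs over all boundary conditions. For $\beta=\infty$ put $Y_n=1$ if some minimizer in $B_{8n}$ belongs to $\cX_n$, and $Y_n=0$ otherwise.
\end{defn}

In both cases $Y_n$ depends only on the couplings in $B_{8n}$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let the couplings be i.i.d., with a symmetric law that has no atom at $0$. Let $0<\beta\le\infty$, and if $\beta<\infty$ assume $\E|J_e|<\infty$. There are a constant $c>0$ and a random variable $M=M(J)$ with $\E M<\infty$ such that for almost every $J$, every Gibbs measure $\mu$ at inverse temperature $\beta$ satisfies
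\[
\mu(|C|\ge k)\le Me^{-ck}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{conclusion}\label{con:main}
Under the same assumptions, the following holds for almost every $J$ and every Gibbs measure $\mu$. With $\mu$-probability one, all clusters of unsatisfied edges are finite, and $|C_v|\le(3/c)\log\|v\|$ for all but finitely many $v$. At $\beta=\infty$ this holds in every ground state.
\end{conclusion}

This contains the non-percolation theorems of \cite{T} and \cite{BT}, because a joint distribution of couplings and spins in the sense of those papers is, given $J$, a Gibbs measure. We will show that $\E Y_n\to0$, first for $\beta<\infty$ and then for $\beta=\infty$, and deduce the theorem from this.

\subsection{Positive Temperature}

\begin{proposition}\label{prop:dom}
For every $0<\beta<\infty$ there is $p<1/2$ with the following property. For every square $B=B_n$, the averaged measure $\E\mu_B^{\xi_B^+}$ is stochastically dominated by Bernoulli bond percolation on $B$ with parameter $p$.
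\end{proposition}
\begin{proof}
Condition on the weights $w$. The set $N\cap B$ is uniform, so $\xi_B^+$ is uniform among the boundaries of subsets of $B$. Hence $\PP(F=A\mid w)$ is proportional to $e^{-w(A)}/Z_B(\partial A)$.

Fix $e\in B$ and $A\subseteq B\setminus\{e\}$. Put
\[
x=e^{-w_e},\qquad a=Z_{B\setminus\{e\}}(\partial A),\qquad b=Z_{B\setminus\{e\}}(\partial A\oplus\partial\{e\}),\qquad r=b/a .
\]
Then $Z_B(\partial A)=a+xb$ and $Z_B(\partial A\oplus\partial\{e\})=b+xa$. Therefore
\begin{equation}\label{eq:odds}
\frac{\PP(F=A\cup\{e\}\mid w)}{\PP(F=A\mid w)}=\frac{x(a+xb)}{b+xa}=1-\frac{(1-x^2)\,r}{x+r}<1 .
\end{equation}

For each $e$ choose a unit square $Q_e\subseteq B$ that contains $e$. Lemma \ref{lem:basic}(a), applied to its other three sides, gives $r\ge e^{-w(Q_e)}$. Let $G_e$ be the event that all four weights on $Q_e$ lie in $[1/L,L]$, with $L$ so large that $\PP(G_e)\ge1/2$. By \eqref{eq:odds} there is $\delta\in(0,1/4]$, depending only on $L$, such that
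\[
\PP\big(e\in F\,\big|\,w,\,F\setminus\{e\}\big)\le\tfrac12-\delta\one_{G_e}.
\]
By (F4), $F$ is dominated by the set $\omega$ that, given $w$, contains each $e$ independently with probability $\frac12-\delta\one_{G_e}$.

It remains to average over $w$. Given $\omega\setminus\{e\}$, the law of $w$ is the product law reweighted by one factor for each edge $f\ne e$, and each factor lies in $[1/4,3/4]$. At most $16$ of the factors involve the weights on $Q_e$, and the others are jointly independent of $G_e$. Hence $\PP(G_e\mid\omega\setminus\{e\})\ge3^{-16}/2$, and
\[
\PP\big(e\in\omega\,\big|\,\omega\setminus\{e\}\big)\le\tfrac12\big(1-3^{-16}\delta\big)=:p .
\]
Apply (F4) once more.
\end{proof}

\begin{proposition}\label{prop:positive}
If $0<\beta<\infty$, then $\E Y_n\to0$.
\end{proposition}
\begin{proof}
Let $\mu^+$ be the measure on $B_{8n}$ with the plus boundary condition. By Proposition \ref{prop:dom} and (F2), $\E\mu^+(\cX_n)\le8ne^{-an}$ for some $a>0$. The event $\cX_n$ depends only on $F\cap B_{2n}$, so $Y_n\le e^{\Delta_{2n}}\mu^+(\cX_n)$. Hence
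\[
\E Y_n\le\PP(\Delta_{2n}>an/2)+8ne^{-an/2},
\]
which tends to $0$ by Theorem \ref{thm:comparison}.
\end{proof}

\subsection{Ground States}
Here $\beta=\infty$, and no moment assumption is made. We show that it suffices to examine polynomially many paths, all determined by the weights. We then use the signs to block each of them.

Let $B=B_{8n}$. For vertices $u\ne v$ of $B$, let $\gamma_{uv}$ be a path of least weight from $u$ to $v$ in $B$. Ties are broken by a fixed rule, so $\gamma_{uv}$ depends only on $w$.

\begin{lemma}\label{lem:geodesic}
If some minimizer in $B$ joins $u$ to $v$, then some minimizer in $B$ contains $\gamma_{uv}$.
\end{lemma}
\begin{proof}
Let the minimizer $A$ contain a path $\alpha$ from $u$ to $v$, and write $\gamma=\gamma_{uv}$. The set $A'=(A\setminus\alpha)\oplus\gamma$ has the same boundary as $A$, and
\[
w(A')=w(A)-w(\alpha)+w(\gamma)-2w\big(\gamma\cap(A\setminus\alpha)\big).
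\]
Since $w(\gamma)\le w(\alpha)$ and $w(A')\ge w(A)$, the intersection is empty and $w(A')=w(A)$. So $A'$ is a minimizer that contains $\gamma$.
\end{proof}

\begin{defn}
Let $\ell$ be even. The \emph{block} of $y\in\ell\Z^2$ is $y+B_{4\ell}$. It is \emph{good} if the closed annulus between $\per(y+B_{3\ell})$ and $\per(y+B_{4\ell})$ contains a cycle around $y$ that is lighter than every set of $\ell^2$ edges of the block.
\end{defn}

\begin{lemma}\label{lem:good}
The probability that a block is good tends to $1$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
A block has at most $144\ell^2$ edges. Choose $a>0$ with $\PP(w_e\le a)<1/300$. With probability tending to $1$, fewer than $\ell^2/2$ edges of the block have weight at most $a$. Then any $\ell^2$ of its edges weigh at least $a\ell^2/2$.

Call $e$ light if $w_e\le L$, where $L$ is so large that $\PP(w_e>L)<1/100$. The annulus is the union of four $8\ell\times\ell$ rectangles. Suppose one of them has fewer than $\ell/2$ edge-disjoint light crossings in the long direction. By Menger's theorem, some dual path across it, of length $k\ge\ell$, then crosses at least $k/2$ edges that are not light. This has probability at most $O(\ell)\sum_{k\ge\ell}3^k2^k10^{-k}$, which tends to $0$. Otherwise each rectangle has a light crossing with $O(\ell)$ edges. The union of the four crossings contains a cycle around $y$ of weight $O(L\ell)$.
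\end{proof}

\begin{lemma}\label{lem:block}
Suppose that the block of $y$ is good and lies in $B$. Let $\gamma\subseteq B$ be a self-avoiding path with at least $\ell+2$ vertices that meets $y+B_\ell$. There is a set $S$, depending only on $\gamma$ and $y$, with the following property. If $T$ agrees with $S$ on the interior of the block, then no minimizer in $B$ contains $\gamma$.
\end{lemma}
\begin{proof}
Choose a subpath $\pi\subseteq y+B_{2\ell}$ of $\gamma$ with $\ell$ vertices, none of them an end of $\gamma$. Let $S$ be its vertex set. Let $\Gamma$ be the cycle in the definition of a good block, and let $\Omega$ be the set of edges on or inside $\Gamma$.

Suppose that $T$ agrees with $S$ on the interior of the block and that a minimizer $A$ contains $\gamma$. Each vertex of $S$ has odd degree in $A$, so it is incident to an edge of $A\setminus\gamma$. Start along this edge and continue along $A$ without backtracking. Since $A$ is a forest, the walk does not meet itself, does not return to $\gamma$, and does not meet the walk started from another vertex of $S$. The vertices strictly inside $\Gamma$ and outside $S$ have even degree, so the walk can be continued until it reaches $\Gamma$. We obtain $\ell$ disjoint paths in $(A\cap\Omega)\setminus\pi$, each with at least $\ell$ edges. As the block is good,
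\[
w(A\cap\Omega)>w(\pi)+w(\Gamma).
\]

On the other hand, $\partial(A\cap\Omega)$ consists of $S$ and a set of vertices of $\Gamma$. Both sets are even, because $\ell$ is even. So some subset of $\pi\cup\Gamma$ has the same boundary as $A\cap\Omega$. Substituting it for $A\cap\Omega$ lowers the weight of $A$ and preserves $\partial A$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ground}
If $\beta=\infty$, then $\E Y_n\to0$.
\end{proposition}
\begin{proof}
Let $q$ be the probability that a block is not good. By Lemma \ref{lem:good}, fix $\ell$ so that $16\,(2\sqrt q)^{1/81}\le e^{-1}$. Put $j=\lfloor n/\ell\rfloor$ and $j'=\lceil j/81\rceil$, with $n$ large.

Consider the connected subsets of the lattice $\ell\Z^2$ that have $j$ points and lie in $B_{2n+\ell}$. By (F5) there are $O(n^216^j)$ of them. In each, select $j'$ points that are congruent modulo $9\ell\Z^2$. Their blocks are vertex-disjoint and lie in $B$. The probability that at least half of these blocks are not good is at most $(2\sqrt q)^{j'}$. So outside an event of probability $O(n^2e^{-j})$, determined by $w$, every selection contains at least $j'/2$ points with good blocks.

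Fix $w$ outside this event, and fix $u\in\per(B_n)$ and $v\in\per(B_{2n})$. Stop $\gamma_{uv}$ when it first meets $\per(B_{2n})$. The points $y\in\ell\Z^2$ for which $y+B_\ell$ meets the stopped path form a connected subset of $B_{2n+\ell}$ with at least $j$ points. Hence Lemma \ref{lem:block} applies to $\gamma_{uv}$ in at least $j'/2$ disjoint good blocks, which are determined by $w$.

Given $w$, the indicators of the events $\{x\in T\}$ are independent fair bits. Indeed, $N$ is uniform, and on any finite set of vertices the linear map $N\mapsto\partial N$ is onto. So each of these blocks shows the pattern of Lemma \ref{lem:block} independently, with probability at least $2^{-64\ell^2}$. By Lemma \ref{lem:geodesic}, the conditional probability that some minimizer joins $u$ to $v$ is at most $(1-2^{-64\ell^2})^{j'/2}$. This is exponentially small in $n$, and there are $O(n^2)$ pairs $u,v$.
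\end{proof}

\subsection{The Size of a Cluster}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:positive} and \ref{prop:ground}, fix $n$ such that
\[
16\,(\E Y_n)^{1/289}\le e^{-1}.
\]
For $y\in n\Z^2$ let $\cX_{n,y}$ and $Y_{n,y}$ be the translates of $\cX_n$ and $Y_n$. Let $k>k_0=(4n+1)^2$, and put $j=\lceil k/(2n+1)^2\rceil$. Let $\mathcal A_j$ be the family of connected subsets of the lattice $n\Z^2$ that have $j$ points and contain the origin. In each $\Lambda\in\mathcal A_j$ select a set $\Lambda'$ of $\lceil j/289\rceil$ points that are congruent modulo $17n\Z^2$. The squares $y+B_{8n}$, $y\in\Lambda'$, are disjoint. Define
\[
M_k=\sum_{\Lambda\in\mathcal A_j}\ \prod_{y\in\Lambda'}Y_{n,y}.
\]
By independence and (F5), $\E M_k\le e^{-j}$.

Suppose that $|C|\ge k$. The points $y\in n\Z^2$ for which $y+B_n$ meets $C$ form a connected set that contains the origin and has at least $j$ points. The event $\cX_{n,y}$ occurs for each of them, because $C$ is too large to fit in $y+B_{2n}$. So for some $\Lambda\in\mathcal A_j$, all the events $\cX_{n,y}$ with $y\in\Lambda'$ occur.

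Let $\mu$ be any Gibbs measure. Given $F$ outside $y+B_{8n}$, the $\mu$-probability of $\cX_{n,y}$ is at most $Y_{n,y}$. For $\beta<\infty$ this follows from \eqref{eq:gibbs}, and for $\beta=\infty$ it holds because $F$ restricts to a minimizer. Conditioning on one square at a time gives $\mu(|C|\ge k)\le M_k$. The theorem follows with
\[
c=\frac1{2(2n+1)^2},\qquad M=e^{ck_0}+\sum_{k>k_0}e^{ck}M_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Conclusion \ref{con:main}]
Let $M^v$ be the translate of $M$ to the vertex $v$. Since $\E M<\infty$, almost surely every $M^v$ is finite and $\sum_{v\ne0}M^v\|v\|^{-3}<\infty$. Fix such a $J$ and a Gibbs measure $\mu$. Theorem \ref{thm:main} shows that every $C_v$ is finite $\mu$-almost surely, and that
\[
\mu\big(|C_v|>(3/c)\log\|v\|\big)\le M^v\|v\|^{-3}.
\]
Apply the Borel--Cantelli lemma. For a ground state, take $\mu$ to be its point mass.
\end{proof}

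\begin{rmk}
Theorem \ref{thm:main} is sharp in the following respects.
\begin{enumerate}
\item It fails at $\beta=0$. There the averaged law of $F$ is critical Bernoulli percolation, for which $|C|$ has infinite mean \cite{Gr}.
\item For $0<\beta<\infty$ the tail is not smaller than exponential. Let $V=[0,k]\times[0,1]$. Given $F\setminus V$, the set $F_V$ has $2^k$ possible values, and one of them contains the bottom side of $V$. Hence every Gibbs measure satisfies $\mu(|C|>k)\ge2^{-k}e^{-w(V)}$.
\item Symmetry of the couplings cannot simply be dropped. For $J\equiv1$, two half-planes of opposite spins form a ground state with an infinite unsatisfied line.
\end{enumerate}
\end{rmk}

\begin{rmk}
For $\beta<\infty$ the proof uses compactness and gives no explicit value of $c$, and we have not removed the assumption $\E|J_e|<\infty$. Theorem \ref{thm:comparison} does not settle the uniqueness of the Gibbs measure, which requires much more than $\Delta_n=o(n)$ by this approach.
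\end{rmk}

\begin{thebibliography}{ANSW14}

\bibitem[ANSW14]{ANSW} L.-P. Arguin, C. M. Newman, D. L. Stein and J. Wehr, Fluctuation bounds for interface free energies in spin glasses, \emph{J. Stat. Phys.} 156 (2014), 221--238.

\bibitem[BT17]{BT} N. Berger and R. J. Tessler, No percolation in low temperature spin glass, \emph{Electron. J. Probab.} 22 (2017), no. 88.

\bibitem[vdB93]{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} 152 (1993), 161--166.

\bibitem[BMRU80]{BMRU} I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, On the ground states of the frustration model of a spin glass by a matching method of graph theory, \emph{J. Phys. A} 13 (1980), 2553--2576.

\bibitem[BK89]{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation, \emph{Comm. Math. Phys.} 121 (1989), 501--505.

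\bibitem[CD81]{CD} J. T. Cox and R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, \emph{Ann. Probab.} 9 (1981), 583--603.

\bibitem[DG99]{DG} E. De Santis and A. Gandolfi, Bond percolation in frustrated systems, \emph{Ann. Probab.} 27 (1999), 1781--1808.

\bibitem[EA75]{EA} S. F. Edwards and P. W. Anderson, Theory of spin glasses, \emph{J. Phys. F} 5 (1975), 965--974.

\bibitem[GKN92]{GKN} A. Gandolfi, M. Keane and C. M. Newman, Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses, \emph{Probab. Theory Related Fields} 92 (1992), 511--527.

\bibitem[Geo11]{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, 2011.

\bibitem[Gri99]{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem[KC71]{KC} L. P. Kadanoff and H. Ceva, Determination of an operator algebra for the two-dimensional Ising model, \emph{Phys. Rev. B} 3 (1971), 3918--3939.

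\bibitem[Kes80]{K} H. Kesten, The critical probability of bond percolation on the square lattice equals $1/2$, \emph{Comm. Math. Phys.} 74 (1980), 41--59.

\bibitem[KLR04]{KLR} C. K\"ulske, A. Le Ny and F. Redig, Relative entropy and variational properties of generalized Gibbsian measures, \emph{Ann. Probab.} 32 (2004), 1691--1726.

\bibitem[MNS08]{MNS} J. Machta, C. M. Newman and D. L. Stein, A percolation-theoretic approach to spin glass phase transitions, arXiv:0805.0794.

\bibitem[NS01]{NS1} C. M. Newman and D. L. Stein, Are there incongruent ground states in 2D Edwards--Anderson spin glasses?, \emph{Comm. Math. Phys.} 224 (2001), 205--218.

\bibitem[NS26]{NS2} C. M. Newman and D. L. Stein, Absence of $\sigma$-criticality in short-range spin glasses, arXiv:2611.31584.

\bibitem[Pei26]{P} Y. R. Pei, At most two infinite blue clusters in the CMR representation of the Edwards--Anderson spin glass, arXiv:2605.17338.

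\bibitem[She05]{S} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).

\bibitem[Tes10]{T} R. J. Tessler, Geometry and dynamics in zero temperature statistical mechanics models, arXiv:1008.5279.

\bibitem[Tou77]{To} G. Toulouse, Theory of the frustration effect in spin glasses: I, \emph{Commun. Phys.} 2 (1977), 115--119.

\end{thebibliography}

\end{document}
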